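\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mod}{Mod}

\title{Intermediate Jacobians of Fano $3$-folds up to isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a very general member of one of the $17$ irrational families of Fano $3$-folds. We show that no power of the intermediate Jacobian of $X$ is isogenous to a product of Jacobians of curves, even after multiplication by an abelian variety fixed in advance. It follows that the isogeny class of the intermediate Jacobian decides whether a very general Fano $3$-fold is rational. The case of cubic $3$-folds, without the fixed factor, is a theorem of de Gaay Fortman--Schreieder. Our proof is independent of theirs, and comes down to counting disjoint curves on a surface.
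\end{abstract}

\section{Introduction}

A {\em Fano $3$-fold} is a smooth complex projective $3$-fold $X$ with $-K_X$ ample. Its {\em intermediate Jacobian}
\[\J(X):=H^{2,1}(X)^*/H_3(X;\Zb)\]
is a principally polarized abelian variety (p.p.a.v.). Fano $3$-folds form $105$ irreducible families, and in $88$ of these the general member is rational; see \cite{IP,HT}. We call the other $17$ the {\em irrational families}. With the Mori--Mukai numbering in higher Picard rank, they are:
\begin{itemize}
\item the double Veronese cones $V_1$, the quartic double solids $V_2$ and the cubics $V_3$;
\item the $3$-folds $X_d$ of Picard rank $1$, index $1$ and degree $d=2,4,6,8,10,14$;
\item the blowups of $V_1,V_2,V_3$ along an elliptic curve cut out by two half-anticanonical divisors (2-1, 2-3, 2-5), and of $V_3$ along a line (2-11);
\item the double covers of $\Pb^1\times\Pb^2$ branched in bidegree $(2,4)$ (2-2), and the divisors of bidegree $(2,2)$ in $\Pb^2\times\Pb^2$ together with their smooth deformations (2-6);
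\item the double covers, branched along an anticanonical divisor, of the blowup of $\Pb^3$ at a point (2-8) and of $(\Pb^1)^3$ (3-1).
\end{itemize}

For the general member $X$ of an irrational family, the p.p.a.v.\ $\J(X)$ is known not to be a product of Jacobians of curves. One can ask whether it becomes one when we allow isogenies and powers. We prove that it does not.

\begin{theorem}[{\bf Powers and isogenies}]
\label{theorem:main}
Fix a complex abelian variety $B$, possibly zero. Let $X$ be a very general\footnote{That is, $X$ lies outside a countable union of proper subvarieties of the family. This union depends on $B$.} member of an irrational family of Fano $3$-folds. Then for no $k\geq 1$ is $\J(X)^k\times B$ isogenous to a product of Jacobians of curves.
\end{theorem}

Clemens--Griffiths \cite{CG} proved that the intermediate Jacobian of a rational $3$-fold is a (possibly empty) product of Jacobians. Taking $B=0$ therefore gives the following.

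\begin{corollary}[{\bf Isogeny detects rationality}]
\label{cor:rational}
A very general member $X$ of any of the $105$ families is rational if and only if some positive power of $\J(X)$ is isogenous to a product of Jacobians.
\end{corollary}

We will reach every irrational family from the cubic by a chain of nodal degenerations. The main work is thus in the next statement.

\begin{theorem}[{\bf Cubics}]
\label{theorem:cubic}
Fix a complex abelian variety $B$, and let $Y$ be a very general cubic $3$-fold. Then no smooth projective curve has Jacobian isogenous to $\J(Y)^m\times B$ with $m\geq 1$.
\end{theorem}

\bigskip
\noindent
{\bf Context. }That $\J(X)$ is not {\em isomorphic} to a product of Jacobians, for general $X$ in an irrational family, is due to Clemens--Griffiths, Beauville, Tyurin and Shokurov; see Zhang \cite{Z} for an account covering all the families. Naranjo--Pirola \cite{NP} proved that the intermediate Jacobian of a very general cubic $3$-fold is not isogenous to a Jacobian. De Gaay Fortman--Schreieder \cite{dGFS} extended this to powers and to products of Jacobians, by classifying the isogenies from powers of very general hyperelliptic Jacobians to products of Jacobians. Their theorem is the case $B=0$ of Theorem~\ref{theorem:main} for $V_3$, and hence for $X_{14}$ and 2-11, which have the same intermediate Jacobians. To our knowledge the other $14$ families had not been treated, and the statement with a fixed factor $B$ is new for all $17$.

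The proof of Theorem~\ref{theorem:cubic} combines two existing ideas. The first is due to Hain \cite{H}: if a family of Jacobians is decomposable or hyperelliptic only in codimension $\geq 2$, then its monodromy virtually lifts to the mapping class group. The second is due to Gwena \cite{G}, and was developed further by Engel--de Gaay Fortman--Schreieder \cite{EGFS}: the ten vanishing cycles of the Segre cubic are not arranged like those of a nodal curve. We verify Hain's hypothesis for all isogenies and all powers at once, and we give a form of Gwena's obstruction that survives both. The use of nodal degenerations to compare Fano $3$-folds goes back to Beauville \cite{B} and Clemens \cite{C}; see also \cite{HT}.

\section{Proof of Theorem \ref{theorem:cubic}}
\label{section:cubic}

Given $B$, call an abelian variety $A$ {\em obstructed} if no $A^k\times B$ with $k\geq 1$ is isogenous to a product of Jacobians. Let $\cA\to S$ be a polarized abelian scheme over a smooth, connected variety. The pullback of $\cA$ to a punctured algebraic curve has semiabelian reduction at the puncture after a finite base change. We call the abelian part of such a reduction a {\em limit} of $\cA$. In particular every fiber of $\cA$ is a limit.

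\begin{lemma}
\label{lemma:spread}
Let $s\in S$ be very general.
\begin{enumerate}
\item Any product of Jacobians isogenous to $\cA_s$ is a fiber of a family $P$ of p.p.a.v.\ over a connected, finite \'etale cover of $S$, such that $P$ is isogenous to the pullback of $\cA$ and every fiber of $P$ is a product of Jacobians.
\item If some limit of $\cA$ is obstructed then $\cA_s$ is obstructed.
\end{enumerate}
\end{lemma}

\begin{proof}
A p.p.a.v.\ isogenous to $\cA_s$ is given by a lattice in $H_1(\cA_s;\Qb)$ and a polarization. The lattice has finite orbit under monodromy. So does the polarization, as $s$ is very general. The p.p.a.v.\ therefore extends to a family $P$ over a finite \'etale cover. Only countably many families arise in this way, and in each the products of Jacobians form a closed subvariety of the base. Choosing $s$ outside the images of those subvarieties that are proper gives (1).

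For (2), suppose that $\cA_s$ is not obstructed, and apply (1) to a suitable $\cA^k\times B$. If $A$ is a limit of $\cA$ then $A^k\times B$ is isogenous to a limit of $P$. By stable reduction of curves, each limit of $P$ is a product of Jacobians. So $A$ is not obstructed.
\end{proof}

Let $V$ be the space of linear forms on $\Pb^4$, and let $\cS\subset\Sym^3V$ be the set of nonsingular cubic forms. For $f\in\cS$ write $\J_f$ for the intermediate Jacobian of $\{f=0\}$, and $\partial f\subset\Sym^2V$ for the span of the five partial derivatives of $f$. Residues identify $H^0(\J_f,\Omega^1)$ with $V$. The derivative of the period map at $f$ then takes values in $\Sym^2V^*$, and its image is the $10$-dimensional annihilator of $\partial f$; see \cite{CaG}.

Now let $D\subset\cS$ be an irreducible divisor, and let $f$ be a smooth point of $D$. The image of the tangent space to $D$ contains a subspace $T\subset\Sym^2V^*$ with
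\begin{equation}
\label{eq:T}
\dim T=9,\qquad \dim T^\perp=6,\qquad \partial f\subset T^\perp.
\end{equation}
Since the quadrics in $\partial f$ have no common zero in $\Pb^4$, the space $T$ contains no form of rank $1$.

\begin{lemma}
\label{lemma:end}
If $f$ is a very general point of an irreducible divisor $D\subset\cS$ then $\End(\J_f)=\Zb$ and $\Hom(\J_f,B)=0$.
\end{lemma}

\begin{proof}
Let $\phi\in\End(\J_f)\otimes\Qb$, with Rosati adjoint $\phi'$. As $f$ is very general, $\phi$ extends locally along $D$. Thus $\xi(\phi v,v')=\xi(v,\phi'v')$ for each $\xi\in T$; equivalently,
\begin{equation}
\label{eq:adjoint}
(\phi v)\cdot v'-v\cdot(\phi'v')\in T^\perp\quad\text{for all }v,v'\in V.
\end{equation}

Suppose that $\phi'=\phi$ and $\phi\notin\Qb$. Then $\phi$ is diagonalizable on $V$, with real eigenvalues that are not all equal. Write $V=U_1\oplus U_2$ with each $U_i$ a sum of eigenspaces and with $a:=\dim U_1\in\{1,2\}$. By \eqref{eq:adjoint} we have $U_1\cdot U_2\subset T^\perp$. So $\partial f$ contains at least $a(5-a)-1>a$ independent quadrics that vanish on a linear space of codimension $a$. This is impossible, because each basis of $\partial f$ is a regular sequence.

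Suppose that $\phi'=-\phi\neq 0$. By the previous case $\phi^2$ is a negative rational number, so $V=U_+\oplus U_-$ with opposite, nonzero eigenvalues. Now \eqref{eq:adjoint} gives $\Sym^2U_+\oplus\Sym^2U_-\subset T^\perp$. The left side has dimension at least $9$, contradicting \eqref{eq:T}.

Hence $\End(\J_f)=\Zb$, and $\J_f$ is simple. The period map is nonconstant on $D$, while only countably many p.p.a.v.\ are isogenous to a factor of $B$. So $\Hom(\J_f,B)=0$.
\end{proof}

The next lemma will exclude hyperelliptic curves. Let $S_n$ be the space of binary forms of degree $n$. A bilinear form on $S_n$ is a {\em Hankel form} if it equals $(s,s')\mapsto\lambda(ss')$ for some $\lambda\in S_{2n}^*$. We use a theorem of Sylvester (see \cite{IK}, \S1.3): the kernel of a Hankel form of rank $r\leq n$ is $h\cdot S_{n-r}$ for some nonzero $h\in S_r$.

\begin{lemma}
\label{lemma:hankel}
Let $T\subset\Sym^2V^*$ be a $9$-dimensional subspace containing no form of rank $1$. Let $W$ be a vector space of dimension $m\geq 1$ with a nondegenerate symmetric form $H$, and let $V'$ be any vector space. There is no isomorphism $(V\otimes W)\oplus V'\cong S_n$ under which $(\xi\otimes H)\oplus 0$ is a Hankel form for every $\xi\in T$.
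\end{lemma}

\begin{proof}
Suppose that there is one; note that $n\geq 5m-1\geq 2m$. The forms of rank $\leq 2$ have codimension $6$ in $\Sym^2V^*$. So $\Pb(T)\cong\Pb^8$ contains an irreducible projective surface $\Sigma$ of forms of rank exactly $2$. For $\xi\in\Sigma$ let $K_\xi\subset V$ be its kernel, and let $L_\xi\subset\Pb^4$ be the line defined by $K_\xi$. Distinct points of $\Sigma$ have distinct kernels, since a pencil of quadratic forms in two variables has a member of rank $1$. Sylvester's theorem gives $h_\xi\in S_{2m}$ with
\begin{equation}
\label{eq:kernel}
(K_\xi\otimes W)\oplus V'=h_\xi\cdot S_{n-2m},
\end{equation}
and $\xi\mapsto[h_\xi]$ is an injective morphism $\Sigma\to\Pb(S_{2m})$.

Fix $p\in\Pb^1$. The condition $h(p)=0$ defines a hyperplane in $\Pb(S_{2m})$, so $h_\xi(p)=0$ for infinitely many $\xi$. By \eqref{eq:kernel}, evaluation at $p$ kills $V'$. As $p$ is arbitrary, $V'=0$ and $n=5m-1$. Evaluation at $p$ also kills $(K_\xi+K_{\xi'})\otimes W$ for some $\xi\neq\xi'$, so it is a tensor of rank $1$ in $V^*\otimes W^*$. The embedding of $\Pb^1$ by $S_n$ thus factors through the Segre variety. We obtain morphisms
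\[\alpha:\Pb^1\to\Pb(V^*)=\Pb^4,\qquad\beta:\Pb^1\to\Pb(W^*)\]
whose degrees add up to $5m-1$. The curve $\Gamma:=\alpha(\Pb^1)$ spans $\Pb^4$. If $d$ is the degree of $\Pb^1\to\Gamma$ then
\begin{equation}
\label{eq:degree}
d\cdot\deg\Gamma\leq 5m-1.
\end{equation}

By \eqref{eq:kernel}, the scheme $\alpha^{-1}(L_\xi)$ is the divisor of $h_\xi$, which has degree $2m$. Suppose that $L_\xi$ meets $\Gamma$ in a single point $x$, and is tangent to no branch of $\Gamma$ there. Then $\alpha^{-1}(L_\xi)=\alpha^{-1}(x)$, so $h_\xi$ divides each element of the $4m$-dimensional space $x^\perp\otimes W$. This contradicts \eqref{eq:kernel}. Each $L_\xi$ is therefore a chord of $\Gamma$ or a tangent to a branch. The tangents move in one parameter and the $L_\xi$ in two, so the general $L_\xi$ is a general chord. By the trisecant lemma such a chord meets $\Gamma$ in exactly two reduced points. Hence $2m=2d$.

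Now \eqref{eq:degree} gives $\deg\Gamma\leq 4$, so $\Gamma$ is a rational normal quartic. Let $q=\sum v_iv_i'$ be a quadric vanishing on $\Gamma$, and choose $w\in W$ with $H(w,w)\neq 0$. The binary form $\sum(v_i\otimes w)(v_i'\otimes w)$ is zero, so the Hankel property gives $\xi(q)H(w,w)=0$ for all $\xi\in T$. The $6$-dimensional space of quadrics through $\Gamma$ thus equals $T^\perp$. But then each point of $\Gamma$ gives a form of rank $1$ in $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:cubic}]
Suppose that the theorem fails. Lemma~\ref{lemma:spread}(1) gives an integer $m\geq 1$, a connected finite \'etale cover $\cS'\to\cS$, and a family $P\to\cS'$ of products of Jacobians that is isogenous to $\J^m\times B$ and has the Jacobian of a smooth curve as a fiber. Let $g\geq 5$ be the dimension of the fibers.

\medskip
\noindent
{\bf Step 1: Lifting the monodromy. }Let $x$ be a very general point of an irreducible divisor $D'\subset\cS'$. Lemma~\ref{lemma:end} gives
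\[\End(P_x)\otimes\Qb={\rm M}_m(\Qb)\times(\End(B)\otimes\Qb),\]
so each endomorphism of $P_x$ extends over $\cS'$. A decomposition of the p.p.a.v.\ $P_x$ would then decompose every fiber. Since the Jacobian of a smooth curve is indecomposable, so is $P_x$. Thus $P_x=\Jac(C)$ for a smooth curve $C$.

Suppose that $C$ is hyperelliptic. After a generically finite base change, $P$ is then the Jacobian of a family of hyperelliptic curves over an open subset of $D'$. The derivative of the period map of a family of curves factors through the multiplication $\Sym^2H^0(K_C)\to H^0(2K_C)$. Here $H^0(K_C)\cong S_{g-1}$, so this derivative takes values in Hankel forms. On the other hand, the isogeny gives
\[H^0(K_C)=(V\otimes W)\oplus H^0(B,\Omega^1),\qquad\dim W=m.\]
By Lemma~\ref{lemma:end} the factors $\J^m$ and $B$ are orthogonal for the polarization, which on $\J^m$ is that of $\J$ tensored with a nondegenerate symmetric form $H$. The derivative in the direction $\xi$ is therefore $(\xi\otimes H)\oplus 0$. This contradicts Lemma~\ref{lemma:hankel}, applied to the space $T$ of \eqref{eq:T}.

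We conclude that there is a closed subvariety $Z\subset\cS'$ of codimension at least $2$ off which each $P_x$ is the Jacobian of a nonhyperelliptic curve. By the global and local Torelli theorems (see \cite{OS}), the pairs consisting of a curve $C$ and an isomorphism of p.p.a.v.\ $\Jac(C)\cong P_x$ form an \'etale double cover of $\cS'\setminus Z$, which carries a family of smooth curves. Removing $Z$ does not change the fundamental group. We thus obtain a finite index subgroup $\pi\subset\pi_1(\cS)$ and a homomorphism
\[\rho:\pi\to\Mod(C)\]
to the mapping class group of a closed surface $C$ of genus $g$, together with an isomorphism of $\pi$-modules
\begin{equation}
\label{eq:homology}
H_1(C;\Qb)\cong(H_3(Y;\Qb)\otimes\Qb^m)\oplus H_1(B;\Qb).
\end{equation}
Here $\pi$ acts trivially on $\Qb^m$ and on $H_1(B;\Qb)$.

\medskip
\noindent
{\bf Step 2: Ten commuting multitwists. }The {\em Segre cubic} $\{\sum x_i=\sum x_i^3=0\}\subset\Pb^5$ has ten nodes $p_1,\ldots,p_{10}$, the permutations of $[1:1:1:-1:-1:-1]$. They impose independent conditions on cubics. Near the Segre cubic the discriminant thus consists of ten smooth branches with normal crossings. Their meridians $\gamma_1,\ldots,\gamma_{10}\in\pi_1(\cS)$ commute, and $\gamma_i$ acts on $H_3(Y;\Qb)\cong\Qb^{10}$ as the transvection in a vanishing cycle $\delta_i$. We need two facts (cf.\ \cite{G}).
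\begin{enumerate}
\item[(a)] The $\delta_i$ span a subspace of dimension at most $5$.
\item[(b)] Any three of the $\delta_i$ are linearly independent.
\end{enumerate}
Fact (a) holds because the $\delta_i$ are represented by disjoint spheres, and so span an isotropic subspace. For (b), the period over $\delta_i$ of the residue class attached to $v\in V$ tends to $c_iv(p_i)$, where $c_i\neq 0$ does not depend on $v$. A relation among three of the $\delta_i$ would thus make three of the nodes collinear, which they are not.

Each $\gamma_i$ can be represented by a small loop in a line that is transverse to the discriminant and misses the image of $Z$. By stable reduction there is an $N\geq 1$ such that each $\gamma_i^N$ lies in $\pi$ and
\[\tau_i:=\rho(\gamma_i^N)=\prod_{c\in\mathcal C_i}T_c^{n_c},\qquad n_c>0,\]
where $\mathcal C_i$ is a set of disjoint, nonisotopic, essential simple closed curves and $T_c$ is the Dehn twist about $c$. On homology $(\tau_i-1)y=\pm\sum n_c\langle y,c\rangle[c]$. Pairing with $y$ and using $n_c>0$ shows that the kernel of $\tau_i-1$ is the annihilator of the classes $[c]$. Its image is therefore their span. By \eqref{eq:homology},
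\begin{equation}
\label{eq:span}
{\rm span}\{[c]:c\in\mathcal C_i\}=\delta_i\otimes\Qb^m.
\end{equation}

Since $\tau_i$ commutes with $\tau_j$, it permutes $\mathcal C_j$ (\cite{FM}, Lemma 3.17). So some power $\tau_i^e$ with $e\geq 1$ fixes each $b\in\mathcal C_j$. Proposition 3.4 of \cite{FM} gives, for geometric intersection numbers,
\[0=i(\tau_i^e(b),b)=e\sum_{c\in\mathcal C_i}n_c\,i(c,b)^2.\]
Hence the curves in $\mathcal C_1\cup\cdots\cup\mathcal C_{10}$ can be realized disjointly.

\medskip
\noindent
{\bf Step 3: Counting. }Using \eqref{eq:span}, choose $m$ curves in each $\mathcal C_i$ whose classes form a basis of $\delta_i\otimes\Qb^m$. By (b) these $10m$ curves are distinct, and any three of them are independent in homology. By (a) they span a subspace of dimension $r\leq 5m$.

Cut $C$ along these curves. The result has $10m-r+1\geq 5m+1$ components and $20m$ boundary circles. Some component therefore has at most three boundary circles. As $C$ is connected, one of them is glued to a different component. The boundary of this component is thus a nontrivial relation in $H_1(C;\Qb)$ among at most three of the chosen curves. This is a contradiction.
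\end{proof}

\section{Proof of Theorem \ref{theorem:main}}
\label{section:fano}

All $3$-folds below are projective and rationally connected. If $X$ is {\em nodal}, meaning that its singularities are at worst ordinary double points, let $\J(X)$ be the intermediate Jacobian of the blowup of $X$ at its nodes. This is also the intermediate Jacobian of any projective small resolution of $X$. Call $X$ {\em obstructed} if $\J(X)$ is.

\begin{lemma}
\label{lemma:nodes}
Consider a flat projective family of $3$-folds over an irreducible base, with smooth general fiber. If some fiber $X_0$ is nodal and obstructed then the very general fiber is obstructed.
\end{lemma}

\begin{proof}
Restrict to a curve through $X_0$ with smooth general fiber, and let $\Lambda$ be the rational span of the vanishing cycles. The weight $3$ graded piece of the limit mixed Hodge structure is $\Lambda^\perp/\Lambda$, which is the third cohomology of the blowup of $X_0$ at its nodes; see \cite{C}, or Lemme 5.6.1 of \cite{B}. So $\J(X_0)$ is isogenous to a limit of the intermediate Jacobians, and Lemma~\ref{lemma:spread}(2) applies.
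\end{proof}

We will repeatedly {\em complete the square}. Let $X'=\{au^2+buv+cv^2=0\}$ be a smooth divisor in a $\Pb^1$-bundle, with fiber coordinates $[u:v]$, over a smooth $3$-fold $M$. Assume that $a=b=c=0$ is a transverse intersection. Then $X'$ is a small resolution of the double cover
\begin{equation}
\label{eq:square}
w^2=b^2-4ac
\end{equation}
of $M$, which has a node over each point of $a=b=c=0$ and is smooth elsewhere.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Call a family obstructed if its very general member is.

\medskip
\noindent
{\bf Step 1: $V_3$, $X_{14}$ and 2-11. }Let $Y$ be a very general cubic, so that $\J(Y)$ is simple. If $\J(Y)^k\times B$ is isogenous to a product of Jacobians, then one of these is isogenous to $\J(Y)^m\times B'$ with $m\geq 1$ and $B'$ an isogeny factor of $B$. There are finitely many $B'$ up to isogeny, and Theorem~\ref{theorem:cubic} excludes each. So $V_3$ is obstructed. Blowing up a line does not change $\J(Y)$, and $\J(Y)$ is also the intermediate Jacobian of a smooth $X_{14}$ (see \cite{IM}). This gives 2-11 and $X_{14}$.

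\medskip
\noindent
{\bf Step 2: $V_2$ and 2-8. }For $0\leq n\leq 5$ let $M_n$ be the blowup of $\Pb^3$ at $n$ points in linear general position. Let $Z_n$ be the family of double covers of $M_n$ branched along a smooth anticanonical divisor, that is, along the strict transform of a quartic with nodes at the $n$ points. Thus $Z_0$ is $V_2$ and $Z_1$ is 2-8. We claim that each $Z_n$ is obstructed.

Project $Y$ from a general point and complete the square, with $a,b,c$ of degrees $1,2,3$ on $\Pb^3$. We get an obstructed double solid, branched along a quartic $Q$ whose six nodes lie on a smooth conic. These points impose independent conditions on quartics. So the quartics near $Q$ that keep five chosen nodes form a smooth germ of dimension $29$, whose general member has exactly five nodes, no three of them collinear.

These five nodes are in linear general position. To see this, restrict quartics to the plane containing four of them. If exactly four are coplanar, the points move in $14$ parameters, and the quartic forms singular at them form a space of dimension at most $3+12$. If all five are coplanar, the numbers are $13$ and $1+15$. In both cases we get at most $28$ parameters of surfaces.

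Blow up the five nodes along a general curve through $Q$ in this germ. Lemma~\ref{lemma:nodes} shows that some member of $Z_5$ is obstructed, hence that $Z_5$ is. For $n<5$, a very general quartic with five nodes gives an obstructed nodal degeneration of $Z_n$. This proves the claim.

\medskip
\noindent
{\bf Step 3: 2-6, $X_{10}$, $X_8$ and $X_6$. }For $2\leq n\leq 5$, the quadrics through the $n$ points map $M_n$ onto a nodal del Pezzo $3$-fold $\overline{M}_n\subset\Pb^{9-n}$, contracting only the lines through pairs of the points; see \cite{P}. For $n=2,3,4,5$ this is, respectively, a hyperplane section of $\Pb^2\times\Pb^2$, a linear section of ${\rm Gr}(2,5)$, an intersection of two quadrics, and the Segre cubic.

A very general member of $Z_n$ is a small resolution of the double cover of $\overline{M}_n$ branched along a smooth quadric section that misses the nodes. This double cover is therefore nodal and obstructed. Deform $\overline{M}_n$ to a smooth $3$-fold of the same kind. The double cover deforms to a smooth member of 2-6, $X_{10}$, $X_8$ or $X_6$, respectively. By Lemma~\ref{lemma:nodes} these four families are obstructed.

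\medskip
\noindent
{\bf Step 4: $X_4$ and $X_2$. }For $n=5$, Step 3 gives an obstructed nodal intersection of a smooth quadric and a cubic in $\Pb^5$. Its blowup at one node has equations
\[u\ell+vq_1=uq_2+vc=0\]
in a $\Pb^1$-bundle over $\Pb^4$, with $\ell,q_1,q_2,c$ of degrees $1,2,2,3$. For very general forms of these degrees, the $3$-fold so defined is smooth by Bertini and obstructed by Lemma~\ref{lemma:nodes}. It is a small resolution of the quartic $\ell c=q_1q_2$, which has $12$ nodes. So $X_4$ is obstructed.

The blowup of this quartic at one node has the form $au^2+buv+cv^2=0$, with $a,b,c$ of degrees $2,3,4$ on $\Pb^3$. As before, very general $a,b,c$ give a smooth, obstructed $3$-fold. Then \eqref{eq:square} is an obstructed nodal sextic double solid. So $X_2$ is obstructed.

\medskip
\noindent
{\bf Step 5: 2-2 and $V_1$. }Take a very general divisor of bidegree $(2,2)$ in $\Pb^2\times\Pb^2$, and project the first factor from a general point. This blows up a smooth conic, and gives a divisor $au^2+buv+cv^2=0$ over $\Pb^1\times\Pb^2$ with $a,b,c$ of bidegrees $(0,2),(1,2),(2,2)$. Then \eqref{eq:square} is an obstructed nodal degeneration of 2-2.

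For the next two families we use a consequence of Deligne's theory \cite{D}. Let $U$ be an open subset of a smooth projective $3$-fold $X$, and suppose that each surface in $X\setminus U$ is rational. The kernel of $H^3(X;\Qb)\to H^3(U;\Qb)$ comes from the first cohomology of resolutions of these surfaces, so
\begin{equation}
\label{eq:weight}
H^3(X;\Qb)\cong W_3H^3(U;\Qb).
\end{equation}

Write a very general $V_2$ as $y^2=s^2+ug_3+g_4$. Here $[x_0:x_1:x_2:u]$ are coordinates on $\Pb^3$, the $g_i$ are general forms of degree $i$ in $x$, and $s$ is a quadric in which $u^2$ has coefficient $1/2$. With $z:=y-s$ the equation becomes $zu^2+bu+c=0$, where $b,c$ are forms of degrees $3,4$ on $\Pb(1,1,1,2)$ that restrict to $-g_3,-g_4$ on $z=0$. The substitution $w=2zu+b$ identifies the open set $z\neq 0$ with the corresponding open set of the sextic
\[X_0:=\{w^2=b^2-4zc\}\subset\Pb(1,1,1,2,3).\]
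Along $z=0$ the singularities of $X_0$ are the $12$ nodes $w=g_3=g_4=0$. The divisor $z=0$ is a pair of planes in $X_0$, and is the rational surface $ug_3+g_4=0$ in $V_2$. By \eqref{eq:weight}, $\J(X_0)$ is isogenous to $\J(V_2)$. So $V_1$ is obstructed.

\medskip
\noindent
{\bf Step 6: 3-1. }Take a very general member of $Z_3$, and place the three nodes of its quartic at the coordinate points of the plane at infinity. Its affine part is $w^2=F(x,y,z)$, where $F$ is very general among polynomials of total degree $\leq 4$ and of degree $\leq 2$ in each variable. The boundary consists of three quadrics and a double plane branched along a trinodal quartic. All four are rational.

The same $F$ defines a general surface of tridegree $(2,2,2)$ in $(\Pb^1)^3$ that is singular at $(\infty,\infty,\infty)$. The double cover $X_0$ branched along it has a single node. The boundary of the affine part in $X_0$ consists of three double covers of $\Pb^1\times\Pb^1$ branched along nodal curves of bidegree $(2,2)$, and these are rational. By \eqref{eq:weight}, $X_0$ is obstructed. Hence so is 3-1.

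\medskip
\noindent
{\bf Step 7: 2-1, 2-3 and 2-5. }Fix a very general member $X$ of $V_1$, $V_2$ or $V_3$. Its blowup along an elliptic curve $E$ has intermediate Jacobian $\J(X)\times E$. Let $E$ degenerate to a nodal curve among the intersections of two half-anticanonical divisors of $X$. The resulting limit is $\J(X)$, which is obstructed. Lemma~\ref{lemma:spread}(2) now gives the last three families.
\end{proof}

\begin{remark}
It matters that $B$ is chosen before $X$. For a general cubic $Y$, the p.p.a.v.\ $\J(Y)$ is the Prym variety of a double cover $\widetilde{\Delta}\to\Delta$ of a plane quintic, so $\J(Y)\times\Jac(\Delta)$ is isogenous to $\Jac(\widetilde{\Delta})$. In particular, Theorem~\ref{theorem:main} does not say that $\J(X)$ is nonzero in the group of abelian varieties modulo Jacobians studied by Qiu \cite{Q}. Since we discard countably many subvarieties, it also gives no example over a number field.
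\end{remark}

\end{document}
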